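# Price-Match Equilibria with Income Effects and the Optimal Size of Priced Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day and Lubin showed that pricing valid cuts as artificial items supports every core outcome of a quasilinear combinatorial auction, and that a price-match equilibrium (PME) therefore exists. We strengthen this result in two ways. First, we prove it for arbitrary continuous income effects, where minimum-revenue core payments need not be price-matched. Second, we determine how many copies of an artificial item an equilibrium can require. With two bidders, one copy suffices. With $J$ unique items and any number of bidders from three upward, the answer is
$$2^{\Theta\left(\binom{J}{\lfloor J/3\rfloor}\right)}.$$
The upper bound holds for every core outcome and every PME. The lower bound holds for every equilibrium of a quasilinear three-bidder auction. We also give bounds for multi-unit auctions, which are governed by the constants of the cap-set problem.

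## 1. Introduction

A combinatorial auction (CA) may have no Walrasian equilibrium in the items offered for sale. Day and Lubin (2025) repair this by treating a valid inequality $\alpha x\le\alpha_0$ of the winner determination problem as an *artificial item*. The seller has $\alpha_0$ copies, and bid $k$ must buy $\alpha_k$ of them to win. Their main theorem says that every core outcome is an *artificial Walrasian equilibrium* (AWE). They deduce that every CA has a *price-match equilibrium* (PME), an AWE whose revenue the seller could collect at the same prices without any one bidder.

This leaves two questions. The first is whether quasilinear utility is needed, an assumption whose relaxation Day and Lubin list as future work. Their existence proof takes a minimum-revenue core (MRC) point, and we show that this choice can fail under income effects. A PME nevertheless always exists (Theorem 1).

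The second question is how simple the artificial items can be. Their purpose is to explain payments, so Day and Lubin favor integer cuts with a small supply $\alpha_0$. Their theorem gives no bound on this supply. Let $\sigma$ be the smallest cap on the supply of each artificial item under which a PME always exists. For $J$ unique items, Theorems 2 and 3 give
$$\sigma=1\ \text{ for two bidders},\qquad \log\sigma=\Theta\!\left(\binom{J}{\lfloor J/3\rfloor}\right)\ \text{ for three or more.}\tag{1}$$
The constants do not depend on the number of bidders, and the binomial coefficient grows like $(1.8898\ldots)^J/\sqrt J$.

The answer is unchanged if we ask for just one AWE, or if we ask to support every core outcome. Thus price matching, income effects and additional bidders change the worst-case number of digits in a cut by at most a constant factor.

## 2. Background and Related Literature

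Bikhchandani and Mamer (1997) characterized the existence of item prices by the integrality of a linear program. Bikhchandani and Ostroy (2002) supported the single-seller core with personalized bundle prices, and we use their construction to pass from core outcomes to cuts. The closest work is Day and Lubin (2025), from which we take the concepts of AWE, PME and elaboration. Lahaie and Lubin (2025) and Emadikhiav and Day (2025) add price terms that correspond to clique cuts, which have supply one.

Without quasilinearity, Ausubel and Milgrom (2002) obtain core outcomes from a generalized proxy auction. Niazadeh and Wilkens (2016) and Baldwin et al. (2020) study when item prices exist. These works do not address price matching.

Hadamard's inequality bounds the facet coefficients of a $K$-dimensional $0/1$-polytope by $2^{O(K\log K)}$, which is sharp for general polytopes (Alon and Vu 1997, Ziegler 2000). An auction with $I$ bidders can have nearly $I2^J$ bids, so this general bound is far larger than (1).

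Our proofs borrow several techniques. The doubling of variables in Lemma 1 follows Hochbaum et al. (1993). Lemma 3 combines linear hashing (Coppersmith and Winograd 1990) with the quadratic weights used in tensor degenerations (Strassen 1991). It finds long paths by depth-first search, as in Ben-Eliezer et al. (2012). The multi-unit constants are those of Ellenberg and Gijswijt (2017), and the multi-unit lower bound uses a theorem of Kleinberg et al. (2018) and Pebody (2018).

## 3. Model Preliminaries

One seller offers $J$ item types, with supply vector $c$, to $I$ bidders. Items are *unique* if $c=\mathbf 1$. There are $K$ bids, and bid $k$ belongs to bidder $i(k)$ and requests a nonzero integer bundle $0\le a^k\le c$. No bidder bids twice on the same bundle. Logarithms are to base 2. The main proofs appear in the appendices.

### 3.1. Winner Determination and Preferences

Let $X\subseteq\{0,1\}^K$ be the set of allocations that respect supply and accept at most one bid per bidder. Deleting a bid from a member of $X$ gives another member.

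Winning bid $k$ and paying $t\ge0$ gives utility $u_k(t)$, while losing and paying nothing gives zero. We assume only that $u_k$ is continuous, strictly decreasing, and zero at some amount $b_k\ge0$. The CA is *quasilinear* if $u_k(t)=b_k-t$ for all $k$. In that case an allocation maximizing $bx$ is *efficient*.

An *outcome* is an allocation together with nonnegative payments by its winners. It is in the *core* if all utilities are nonnegative and no other outcome raises more revenue while leaving each of its own winners at least as well off.

### 3.2. Prices, Equilibrium, and Order

Let $p\in\mathbb R^J_{\ge0}$ be the natural item prices, and let $\phi_k\ge0$ be the total artificial charge on bid $k$. The price of the bid is $P_k=pa^k+\phi_k$.

**Definition 1.** The triple $(x^*,p,\phi)$, with $x^*\in X$, is an *AWE* if

1. each bidder receives a best option at prices $P$ among her bids and losing;
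2. each natural item with a positive price is sold out; and
3. $\phi x\le\phi x^*$ for all $x\in X$.

It is a *PME* if, for each bidder $i$, some $x^{-i}\in X$ accepts no bid of $i$, accepts only bids with $P_k\le b_k$, and satisfies $Px^{-i}=Px^*$.

**Definition 2.** An *artificial item* is a pair $(\alpha,\alpha_0)\in\mathbb Z_{\ge0}^{K+1}$ with $\alpha x\le\alpha_0$ for all $x\in X$. An *elaboration* of an AWE is a representation $\phi=\sum_j\pi_j\alpha^j$ by artificial items with prices $\pi_j>0$ and $\alpha^jx^*=\alpha_0^j$. The *order* of the AWE is the least positive integer that bounds all the supplies $\alpha_0^j$ in some elaboration.

Elaboration changes neither $p$ nor $\phi$. It therefore preserves payments, price matching, and the total artificiality that Day and Lubin minimize. The definition of order places no limit on the number of artificial items.

## 4. Price-Match Equilibria without Quasilinearity

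In a quasilinear CA, any AWE with MRC payments is a PME (Day and Lubin 2025). The following example shows that this depends on quasilinearity. Winning bids are in bold.

**Example 1.** There are three unique items, and
$$\boldsymbol{u_1(A,t)=4-t},\qquad u_1(AB,t)=u_1(AC,t)=20-4t,$$
$$\boldsymbol{u_2(B,t)=5-t},\qquad \boldsymbol{u_3(C,t)=5-t}.$$

At any nonnegative utility level, bidder 1 would pay at most 4 extra for $B$ or $C$. Hence every core outcome has the bold allocation. The core payments are
$$0\le\rho_1\le4,\qquad 4-\tfrac34\rho_1\le\rho_2,\rho_3\le5.$$
The unique MRC point is $(4,1,1)$. It cannot be a PME, since removing bidder 1 reduces revenue from 6 to 2. Moreover, no single payment can be lowered within the core. The item prices $(0,4,4)$ do form a PME, with the higher revenue of 8.

We therefore select the equilibrium in a different way.

**Theorem 1.** *In any CA, an outcome is in the core if and only if it is supported by an AWE. Every CA has a PME. It can be chosen so that each bid accepted in each $x^{-i}$ is a best option for its bidder.*

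The proof finds a lottery over revenue-maximizing allocations in which each bidder loses with probability at least $1/(I+1)$, with equality for bidders who have positive utility. The inequality provides the price-matching allocations. The equality, with a union bound, provides one allocation that serves everyone with positive utility.

Continuity cannot be dropped. Suppose two bidders value one item at 2 and each has a hard budget of 1. Revenue is at most 1, so conditions 2 and 3 price both bids at no more than 1. Both bidders then demand the item.

## 5. The Size of Priced Cuts

Write
$$B_J=\binom{J}{\lfloor J/3\rfloor},\qquad \lambda(q)=\min_{0<t\le1}\frac{1+t+\dots+t^q}{t^{q/3}},$$
$$\Lambda=\Lambda(c)=\prod_j\lambda(c_j),\qquad \nu=\min\Big\{I,\sum_jc_j\Big\}.$$
For instance, $\lambda(1)=3/2^{2/3}\approx1.890$ and $\lambda(2)\approx2.755$.

### 5.1. Cuts for Any Core Point and PME

**Theorem 2.** *Every AWE has an elaboration into at most $K$ artificial items, each with supply at most*

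*(a) $1$, if there are at most two bidders;*

*(b) $2^{417B_J}$, if items are unique;*

*(c) $2\Lambda^{18\nu\Lambda}$, in general.*

The fraction one third appears because an allocation contains at most two bundles that each hold more than a third of the items. Equations with two unit coefficients create only denominators of two. Large denominators must therefore come from the smaller bundles, of which there are $O(B_J)$.

### 5.2. Cuts That Cannot Be Avoided

Our lower bounds use complementary slackness in the following form.

**Proposition 1.** *Consider an elaborated AWE of a quasilinear CA, with utilities $s_i$. Every efficient allocation sells out every priced natural or artificial item, and each of its bids satisfies $b_k=P_k+s_{i(k)}$.*

*Proof.* For any $x\in X$,
$$bx\le\sum_k(P_k+s_{i(k)})x_k\le pc+\sum_j\pi_j\alpha_0^j+\sum_is_i=bx^*.$$
If $x$ is efficient, equality holds term by term. ∎

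**Example 2.** $\boldsymbol{b_1(AB)}=b_2(BC)=\boldsymbol{b_3(CD)}=b_4(DE)=b_5(AE)=10$.

There are five efficient allocations, and each natural item is unsold in one of them. All revenue must thus come from artificial items. A cut that is tight at all five allocations has equal coefficients, so its supply is even. Larger systems of ties can force divisibility by many primes at once.

**Theorem 3.** *There are quasilinear CAs with three bidders in which every AWE has order at least*

*(a) $2^{\gamma B_J}$, with $J$ unique items, for an absolute constant $\gamma>0$ and all large $J$;*

*(b) $2^{\Lambda^{1-o(1)}}$, for any prescribed supply vector $c$, where $o(1)\to0$ uniformly as $\Lambda(c)\to\infty$.*

The bounds survive small perturbations that break the ties. A bid vector admits an AWE of order at most $s$ exactly when adding the finitely many artificial items of supply at most $s$ closes the integrality gap. This is a closed condition on $b$.

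Let $\sigma(c,I)$ be the least integer such that every CA with supply $c$ and at most $I$ bidders has a PME of at most that order. Theorems 1–3 give the following.

**Corollary 1.** *We have $\sigma(c,2)=1$. For unique items, $\log\sigma(\mathbf 1,I)=\Theta(B_J)$ as $J\to\infty$, uniformly over $I\ge3$. For any $c$ and $I\ge3$,*
$$\Lambda^{1-o(1)}\le\log\sigma(c,I)\le\nu\Lambda^{1+o(1)}.$$
*In particular, $\log\sigma(c,I)=\Lambda^{1+o(1)}$ if the number of bidders or the supply per item type is bounded.*

### 5.3. Integer Bids

With integer bids, the seller can issue one license for each unit of currency collected. Such an item only restates the payments, yet in the worst case its supply is nearly the smallest possible.

**Proposition 2.** *A quasilinear CA with integer bids and efficient value at most $V$ has a PME using at most one artificial item, with price 1 and supply at most $V$. For all large $V$, there is such a CA with three bidders and $O(\log\log V)$ unique items in which every AWE has order at least $V/(\log V)^{O(1)}$.*

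## 6. Conclusions and Future Directions

Price matching remains possible under arbitrary continuous income effects. For unique items, we have determined the number of digits its cuts require up to a constant factor, for every number of bidders.

Two quantitative questions remain. We have not optimized the constants in (1), and the lower bound takes effect only for large $J$. Also, the multi-unit bounds differ by the factor $\nu$, which matters when many bidders compete for a few item types in large supply. We do not know the true rate in that regime.

# Appendices

## A. Proof of Theorem 1

For $z\ge0$, put $\beta_k(z)=u_k^{-1}(z)$ if $z\le u_k(0)$, and $\beta_k(z)=u_k(0)-z$ otherwise. This function is continuous. For a utility vector $s\ge0$, define
$$\phi_k(s)=\max\{0,\beta_k(s_{i(k)})\}.$$
Then $\phi_k(s)\le b_k$, and
$$u_k(\phi_k(s))\le s_{i(k)},\quad\text{with equality if }\beta_k(s_{i(k)})\ge0.\tag{2}$$

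**Core outcomes.** Take a core outcome with allocation $x^*$ and utilities $s$. Set $p=0$ and $\phi=\phi(s)$. Winning bids are priced at their payments, and (2) gives condition 1 of Definition 1. If $\phi x>\phi x^*$, then accepting the bids of $x$ with $\phi_k>0$ at prices $\phi_k$ would block the outcome. So we have an AWE.

Conversely, in an AWE, a bidder who accepts bid $k$ without losing utility pays at most $P_k$. Conditions 2 and 3 give $Px\le Px^*$ for all $x\in X$, so the outcome cannot be blocked.

**Existence of a PME.** Let $\epsilon=1/(I+1)$ and $\bar s>\max_ku_k(0)$. For a lottery $\mu$ on $X$, let $\theta_i(\mu)$ be the probability that $i$ wins. Kakutani's theorem gives $s\in[0,\bar s]^I$ and a lottery $\mu$ such that

- $\mu$ maximizes the expectation of $\sum_k\beta_k(s_{i(k)})x_k$;
- each $s_i$ maximizes $z\,(\theta_i(\mu)-1+\epsilon)$ over $z\in[0,\bar s]$.

The theorem applies because each objective is jointly continuous and is linear in the variable being chosen.

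If $\theta_i>1-\epsilon$, then $s_i=\bar s$. All of $i$'s bids then have negative weight, forcing $\theta_i=0$, a contradiction. Hence $\theta_i\le1-\epsilon$ for all $i$, with equality when $s_i>0$.

Since $I\epsilon<1$, some $x^*$ in the support of $\mu$ serves every bidder with $s_i>0$. Since $\theta_i<1$, some $x^{-i}$ in the support omits $i$.

Set $p=0$ and $\phi=\phi(s)$. Because bids can be deleted, every allocation in the support uses only bids with $\beta_k(s_{i(k)})\ge0$ and maximizes $\phi x$ over $X$. By (2), each bidder obtains $s_i$ at $x^*$ and has no better option. Thus $(x^*,0,\phi)$ is an AWE. Each $x^{-i}$ has the same revenue, and by (2) its bids are best options. ∎

## B. Proof of Theorem 2

**Lemma 1.** *Let $M=G_1+G_2+E$ be a nonsingular square matrix. Suppose each row of $G_1$ and of $G_2$ is zero or a standard unit vector, and $E$ is a nonnegative integer matrix with column sums $E_v$. Then $M^{-1}\mathbf 1$ has a common denominator at most $2\prod_v(1+E_v)^2$.*

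*Proof.* Consider the system
$$\left[\begin{pmatrix}G_1&G_2\\G_2&G_1\end{pmatrix}+\begin{pmatrix}E&0\\0&E\end{pmatrix}\right]\begin{pmatrix}y\\z\end{pmatrix}=\mathbf 1 .$$
It is solved by $y=z=M^{-1}\mathbf 1$. Adding the two blocks shows that every solution satisfies $(y+z)/2=M^{-1}\mathbf 1$.

Each row of the first matrix has at most one 1 in the $y$ columns and at most one in the $z$ columns. That matrix is therefore totally unimodular, and it remains so when unit columns are appended. Each column of the second matrix is a sum of $E_v$ unit vectors. Expanding any minor of the sum by multilinearity gives at most $\prod_v(1+E_v)^2$ terms, each in $\{0,\pm1\}$. Now apply Cramer's rule to a basic solution. ∎

**Reduction to vertices.** Let $\mathcal Q=\{\alpha\ge0:\alpha x\le1\text{ for all }x\in X\}$. This is a polytope because single bids are feasible. If $\phi x^*=0$, then $\phi=0$ and there is nothing to prove.

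Otherwise $\phi/(\phi x^*)$ lies in the face $\alpha x^*=1$ of $\mathcal Q$. By Carathéodory's theorem it is a convex combination of at most $K$ vertices of this face. Multiplying a vertex by its common denominator gives a sold-out artificial item whose supply is that denominator. It remains to bound the denominators of vertices of $\mathcal Q$.

With two bidders, each $x$ has at most one 1 among each bidder's columns. The constraints are then totally unimodular, which proves (a).

**Merging bids.** Fix a nonzero vertex $\alpha$ and discard the bids with $\alpha_k=0$. The remaining coordinates are the unique solution of the tight equations $\alpha x=1$. Merge two variables whenever their bids have the same bundle and the same value of $\alpha_k$. The merged system still has a unique solution, so it contains a nonsingular square subsystem $My=\mathbf 1$. Each row of $M$ comes from a tight allocation.

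Say that a column has *rank* $r$ if its value is the $r$th largest distinct value of $\alpha$ among bids on its bundle. We claim that
$$\text{a tight allocation with $t$ bids uses only columns of rank at most $t$.}\tag{3}$$
Otherwise, $t$ different bidders have higher coefficients on one of its bundles. One of them holds none of the other $t-1$ accepted bids. Substituting her bid gives an allocation with $\alpha x>1$, a contradiction.

**Part (b).** Put $\kappa=\lfloor J/3\rfloor$. Comparing consecutive binomial coefficients gives
$$\binom J{\kappa+j}\le2^jB_J\quad\text{for every integer }j.\tag{4}$$
In each row, place the two largest bundles (or the only bundle) in $G_1$ and $G_2$, and the rest in $E$.

A row with at least three bids has *depth* $d\ge0$ if its third largest bundle has size $\kappa-d$. Since $J\le3\kappa+2$, such a row has at most $3d+5$ bids, each of size at most $\kappa+2d+2$.

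Fix $e\ge0$, and consider the nonzero columns of $E$ whose bundles have size $\kappa-e$. Their entries in $E$ lie in rows of depth at most $e$. By (3) and (4), the number of these columns is at most
$$n_e=(3e+5)2^{-e}B_J.$$
Also by (3) and (4), the rows of $M$ of depth at most $e$ involve at most $(3e+5)2^{2e+3}B_J$ columns. These rows are independent, so their number obeys the same bound. The columns under consideration therefore satisfy
$$\sum_vE_v\le(3e+5)^22^{2e+3}B_J.$$
The logarithm is concave, and $n\log(1+z/n)$ increases with $n$. Hence for these columns,
$$\sum_v\log(1+E_v)\le n_e\log\big(1+(3e+5)2^{3e+3}\big)\le(3e+5)(4e+6)2^{-e}B_J.$$
The right side sums over $e\ge0$ to $208B_J$. Lemma 1 gives a denominator at most $2^{1+416B_J}\le2^{417B_J}$.

**Part (c).** Let $\Pi=\prod_j(c_j+1)$. The terms with exponent at most $q/3$, and the choice $t=1$, show respectively that
$$(q+1)/3\le\lfloor q/3\rfloor+1\le\lambda(q)\le q+1.\tag{5}$$
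Together with the values of $\lambda(1)$ and $\lambda(2)$, this gives $q+1\le\lambda(q)^3$. Thus $\nu<\Pi\le\Lambda^3$.

Let $t_j$ attain $\lambda(c_j)$, and put $\omega(a)=\sum_ja_j\log(1/t_j)$. Call a bundle *light* if $\omega(a)\le\omega(c)/3$. The number of light bundles is at most
$$\sum_{0\le a\le c}2^{\omega(c)/3-\omega(a)}=\Lambda.$$
An allocation has at most two bids on bundles that are not light. Place those in $G_1$ and $G_2$, and the rest in $E$.

Every allocation has at most $\nu$ bids. By (3), $M$ has at most $\nu\Pi$ columns, and hence at most $\nu\Pi$ rows. Likewise $E$ has at most $\nu\Lambda$ nonzero columns, each with sum at most $\nu^2\Pi$. Since $1+\nu^2\Pi\le\Lambda^9$, Lemma 1 proves (c). ∎

## C. Proof of Theorem 3

We first convert disjoint paths in a graph of bundles into an auction. We then construct the paths.

### C.1. From Paths to Large Supplies

A *network* on a supply vector $c'$ consists of two sets $\mathcal V_1,\mathcal V_2$ of bundles and an integer *score* $g(v)$ for each member. The two sets are regarded as disjoint vertex sets, and the empty bundle is allowed. We may shift all scores to be nonnegative.

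A pair $(v,v')\in\mathcal V_1\times\mathcal V_2$ is a *link* if $v+v'\le c'$ and it uniquely maximizes $g(v)+g(v')$ among the pairs in $\mathcal V_1\times\mathcal V_2$ with the same sum.

Say that $c$ *hosts* $\tilde c$ if some nonnegative integer matrix $\Psi$ satisfies $\Psi\tilde c\le c$ and is injective on the integer vectors between $0$ and $2\tilde c$. This relation is transitive. Let $Q_n$ be the product of the first $n$ primes.

**Lemma 2.** *Suppose the links of a network on $c'$ contain $n\ge1$ vertex-disjoint paths, each with at least $26\log(n+1)$ vertices. If $c$ hosts $(c',\mathbf 1_8)$, then there is a quasilinear three-bidder CA with supply $c$ in which every AWE has order at least $Q_n/2\ge n!$.*

*Proof.* The eight additional items are six *markers* $O,Y,C,C',R,R'$ and two *flags* $h_0,h_1$. We identify each with its unit vector.

*Step 1: one computation per path.* Assign one of the first $n$ primes to each path. Each such prime $q$ satisfies the standard bound $q\le(n+1)^2$.

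A *configuration* places the six markers on the real line. A *move* translates a subset of the markers by a common amount, so that one of them lands on a marker outside the subset.

Start with $Y$ and $R'$ at $1/q$ and the other markers at $0$. For each binary digit of $q$ after the leading one, do the following.

- Move $C$ to $O$, and move $C'$ to $Y$. Move $\{C,C'\}$ so that $C$ lands on $Y$, and then move $Y$ to $C'$. This doubles the position of $Y$.
- If the digit is 1, move $\{R,R'\}$ so that $R$ lands on $Y$, and then move $Y$ to $R'$. This adds $1/q$.

We obtain configurations $f_0,\dots,f_T$ with $T\le6\log q$. All positions are multiples of $1/q$ in $[0,1]$, and $f_T(Y)-f_T(O)=1$.

Since $2T+2\le26\log(n+1)$, the path contains consecutive vertices $v_0,v_0',v_1,v_1',\dots,v_T$ with $v_r\in\mathcal V_1$. Give both $v_r$ and $v_r'$ the configuration $f_r$, and discard all unused vertices.

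Add the two flags to $\mathcal V_2$ with score zero. The configuration of $h_0$ puts all markers at 0. The configuration of $h_1$ puts $Y$ at 1 and the others at 0. Write $f_v$ for the configuration of vertex $v$.

*Step 2: the bids.* Let $L=6\max g+3$, and let $|a|$ be the number of units in $a$. For $i=1,2$, each $v\in\mathcal V_i$ and each marker $t$, bidder $i$ bids
$$L\,|\Psi(v+t)|+3g(v)+f_v(t)\quad\text{on the bundle }\Psi(v+t).$$
Call this bid $(v,t)$. Let $w(a)$ be the largest value that bidders 1 and 2 can obtain from supply $a$, and put $W=w(c)+1$.

Call $(v,v')\in\mathcal V_1\times\mathcal V_2$ *active* if the vertices are consecutive on a path or $v'$ is a flag. For each active pair and distinct markers $t,t'$, let $U=v+v'+t+t'$. Bidder 3 bids $W-w(\Psi U)$ on $c-\Psi U$, which is nonempty because $U$ omits a marker. The efficient value is $W$, and every optimal division of $\Psi U$ between bidders 1 and 2 extends to an efficient allocation.

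By the choice of $L$, an optimal division uses all of $\Psi U$. By injectivity, the underlying bundles sum to $U$. Each bid of bidders 1 and 2 contains exactly one marker, so both bidders win.

If $v'$ is a flag, their vertices must be $v$ and $v'$. Otherwise $(v,v')$ is a link. Any other pair of vertices then loses at least 3 through the scores and gains at most 2 through the configurations. So in both cases the only candidates are $\{(v,t),(v',t')\}$ and $\{(v,t'),(v',t)\}$.

Let $\alpha$ be a priced artificial item in any elaborated AWE, and write $\alpha_v(t)$ for its coefficient on $(v,t)$. When the two candidates tie, Proposition 1 applies to both. Thus for every active pair,
$$f_v(t)-f_v(t')=f_{v'}(t)-f_{v'}(t')\ \Longrightarrow\ \alpha_v(t)-\alpha_v(t')=\alpha_{v'}(t)-\alpha_{v'}(t').\tag{6}$$

*Step 3: divisibility.* Fix the path for $q$, and put $\eta_r=\alpha_{v_r}-\alpha_{h_0}$. By (6) with $v'=h_0$, markers that coincide in $f_r$ have equal values under $\eta_r$. Hence for $r=0$ there is an integer $z$ with
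$$\eta_r(t)-\eta_r(t')=zq\,\big(f_r(t)-f_r(t')\big)\quad\text{for all }t,t'.\tag{7}$$

Suppose (7) holds at $r$. Apply (6) to $(v_r,v_r')$ and to $(v_{r+1},v_r')$. This gives (7) at $r+1$ for any two moved markers and for any two unmoved markers. It also holds for the moved and unmoved markers that now coincide. Adding differences gives (7) at $r+1$ for all pairs.

Now take $r=T$, and apply (6) to $(v_T,h_1)$ with markers $Y$ and $O$. We get
$$\delta(\alpha):=\alpha_{h_1}(Y)-\alpha_{h_1}(O)-\alpha_{h_0}(Y)+\alpha_{h_0}(O)=zq.$$
The left side does not depend on the path. Therefore $Q_n$ divides $\delta(\alpha)$.

*Step 4: some priced item has $\delta(\alpha)\neq0$.* Each of the four bids in $\delta$ belongs to an efficient allocation. For $h_1$, use the final tie. For $h_0$, use the ties given by the marker pairs $(Y,R')$ and $(O,C)$ at $v_0$.

Proposition 1 gives $b_k=pa^k+\phi_k+s_2$ on these four bids. The functional $\delta$ vanishes on constants and on linear functions of the bundle, so $\delta(\phi)=\delta(b)=1$. Some priced item therefore has $|\delta(\alpha)|\ge Q_n$. Its coefficients lie in $[0,\alpha_0]$, so $\alpha_0\ge Q_n/2$. Finally, $Q_n\ge(n+1)!\ge2\,n!$. ∎

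### C.2. Unique Items

**Lemma 3.** *For large $J$, there is a network on at most $J-8$ unique items, with scores between $0$ and $2^{O(J)}$, whose links contain $\Omega(B_J/J)$ vertex-disjoint paths with $26J$ vertices each.*

This proves Theorem 3(a). The number $n$ of paths is less than $2^J$, so Lemma 2 applies, and $\log n!=\Omega(nJ)=\Omega(B_J)$.

*Proof of Lemma 3.* Let $r=\lfloor(J-38)/3\rfloor$ and use $3r+30$ items. Let $\Gamma$ be the bipartite graph on two copies of the $r$-subsets in which disjoint sets are adjacent. Each side has $N=\binom{3r+30}r=\Theta(B_J)$ vertices, and every degree is $\Delta=\binom{2r+30}r$. Each $2r$-set is the union of $D=\binom{2r}r$ edges.

Choose a prime $q\in[2D,4D]$ and put $\mu=\Delta/q$. The ratio $\Delta/D$ tends to $2^{30}$ from below, so $2^{27}\le\mu\le2^{29}$ for large $J$.

*Step 1: many links.* Represent the set $S$ on side $i$ by the vector $(\mathbf 1_S,e_i)\in\mathbb F_q^{3r+32}$, where $e_1,e_2$ are the unit vectors of $\mathbb F_q^2$. Let $h$ be a uniformly random linear functional, with values written in $\{0,\dots,q-1\}$. Keep the vertices with $h(v)<q/2$ and give them scores $q^2-h(v)^2$.

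Call an edge of $\Gamma$ *level* if its ends have equal $h$. Distinct edges $(S,S')$ have distinct difference vectors $(\mathbf 1_S-\mathbf 1_{S'},1,-1)$. The last two coordinates then show that the difference vector of one edge is outside the span of the ends of another. Hence, given the values of $h$ at the ends of one edge, any other edge is level with probability $1/q$.

Call an edge *good* if it is level, its ends are kept, and no other edge with the same union is level. This has probability at least $\frac1{2q}(1-D/q)\ge\frac1{4q}$.

A good edge is a link. Indeed, kept pairs with the same sum have the same value of $h(v)+h(v')$ modulo $q$, and hence as integers. Among them, the level pair uniquely minimizes $h(v)^2+h(v')^2$. The expected number of good edges is at least $N\mu/4$.

*Step 2: few high degrees.* In the graph of level edges, the expected sum of squared degrees is at most $2N(\mu+\mu^2)\le4N\mu^2$. So the expected number of level edges meeting a vertex of degree above $100\mu$ is at most $N\mu/25$.

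*Step 3: few short cycles.* Let $\tau=\lfloor\frac14\log r\rfloor$. Consider a walk $S_0,\dots,S_t$ in $\Gamma$ with $1\le t<\tau$. Call it *generic* if each $S_j$ contains an item lying in none of the other sets, and if $S_0\cap S_t\ne\emptyset$ when $t\ge2$.

We claim that a uniformly random walk fails to be generic with probability at most $2\tau^2e^{-\sqrt r/8}$. Fix $j$ and generate the walk outward from $S_j$, which is valid because $\Gamma$ is regular. Let $Z$ be the set of items of $S_j$ that lie in no other set generated so far. The first step in either direction leaves $Z$ unchanged.

At every other step, $Z$ is disjoint from the end being extended. The number of its items in the new set is then hypergeometric, with mean between $|Z|/3$ and $|Z|/2$. By Hoeffding's inequality, this number is positive and at most $3|Z|/4$, except with probability $2e^{-|Z|/8}$. As long as these events hold, $|Z|\ge4^{-\tau}r\ge\sqrt r$. For $j=0$ and $t\ge2$, they also imply that $S_t$ meets $S_0$. A union bound over $j$ and the steps proves the claim.

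Now take a level cycle $v_0,v_1,\dots,v_m=v_0$ with $4\le m\le\tau$, starting from any of its edges. Let $t$ be the largest index such that the vectors $v_0,\dots,v_t$ are linearly independent. Then $1\le t<m$, and $v_{t+1}=\sum_{j\le t}\xi_jv_j$ for some $\xi_j\in\mathbb F_q$.

Suppose the walk $v_0,\dots,v_t$ were generic. The private items force every $\xi_j\in\{0,1\}$, and the last two coordinates force $\sum_j\xi_j=1$ in $\mathbb F_q$. As $\tau<q$, exactly one $\xi_j$ equals 1. Thus $v_{t+1}$ repeats a vertex, so $t=m-1\ge3$. But then $S_t$ and $S_0$ are adjacent and hence disjoint, a contradiction.

So every edge on a level cycle of length at most $\tau$ begins a level, non-generic walk whose vectors are independent. There are $2N\Delta^t$ walks of length $t$, and one with independent vectors is level with probability $q^{-t}$. The expected number of edges on such cycles is therefore at most
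$$\tau\cdot2N\mu^\tau\cdot2\tau^2e^{-\sqrt r/8}=o(N).$$

By Steps 1–3, some $h$ yields a graph $G$ of at least $N\mu/5$ links, with maximum degree at most $100\mu$ and no cycle of length at most $\tau$.

*Step 4: long paths.* Put $\ell=26J$. Counting paths of length $\lfloor\tau/2\rfloor$ from one vertex shows that any subgraph of $G$ with minimum degree above $2^{16}$ has at least
$$2^{16\lfloor\tau/2\rfloor}\ge2^{-16}r^2>2\ell\tag{8}$$
vertices. We also use the fact that a graph with $m>0$ edges and $n$ vertices has a subgraph of minimum degree at least $m/n$.

Any subgraph of $G$ with at least $N\mu/10$ edges thus contains a subgraph $H$ of minimum degree at least $\mu/20>2^{22}$. By (8), $H$ has more than $\ell$ vertices. Run depth-first search on $H$ until exactly $\ell$ vertices are finished. Every neighbor of a finished vertex is finished or on the stack, and the stack is a path.

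If the stack had fewer than $\ell$ vertices, then fewer than $2\ell$ vertices would span at least $2^{21}\ell$ edges. They would contain a subgraph of minimum degree at least $2^{20}$, contrary to (8). So $H$ contains a path with $\ell$ vertices.

Deleting the vertices of such a path removes at most $100\mu\ell$ edges. Starting from $G$, we can therefore extract $\lfloor N/(1000\ell)\rfloor$ disjoint paths. ∎

### C.3. Arbitrary Supply Vectors

Let $m(c)$ be the largest number of vertex-disjoint links in a network on $c$. We use the following result of Kleinberg et al. (2018, Theorem 2 and the construction in its proof), which relies on Pebody (2018, Theorem 4).

> For fixed $q\ge1$ and $d\to\infty$, there are $\lambda(q)^{d-o(d)}$ triples $(x_i,y_i,z_i)$ of vectors in $\{0,\dots,q\}^d$ such that $x_i+y_j+z_k=(q,\dots,q)$ in $\mathbb Z^d$ if and only if $i=j=k$.

With zero scores, the pairs $(x_i,y_i)$ are vertex-disjoint links. Hence $m(q\mathbf 1_d)\ge\lambda(q)^{d-o(d)}$.

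For a single item type with supply $q$, take $\{0,\dots,\lfloor q/2\rfloor\}$ on both sides, with score $-a^2$. Each pair $(a,a)$ is a link, so $m(q)\ge(q+1)/2\ge\lambda(q)/2$. Also, taking products of vertex sets and adding scores gives $m(c',c'')\ge m(c')\,m(c'')$.

Fix $\epsilon>0$. For all $q$ above some $q_0$, the single-type bound is at least $\lambda(q)^{1-\epsilon}$. Group the remaining item types by their supply, and apply the cited result to each of these at most $q_0$ groups. This gives $m(c)\ge\gamma_\epsilon\Lambda(c)^{1-\epsilon}$ for all $c$, with $\gamma_\epsilon>0$ independent of $c$. Therefore
$$m(c)\ge\Lambda(c)^{1-o(1)}.\tag{9}$$

Next we set aside some unique items. A type with supply $q\ge1$ hosts $(q',1)$, where $q'=\lfloor(q-1)/3\rfloor$, through the map $(a,t)\mapsto3a+t$. By (5), $\lambda(q)\le4(q'+1)\le12\lambda(q')$.

Let $d=\lceil\log(26\log(\Pi+1))\rceil=O(\log\log\Lambda)$. Applying this operation $2d+8$ times to the original types shows that $c$ hosts $(c'',\mathbf 1_{2d+8})$, where
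$$\Lambda(c'')\ge12^{-2d-8}\Lambda=\Lambda^{1-o(1)}.$$
For large $\Lambda$ this bound exceeds 1, so a type with positive supply is available at every step.

By (9), some network on $c''$ has $n$ vertex-disjoint links, with $\Lambda^{1-o(1)}\le n\le\Pi$. Replace each $v\in\mathcal V_1$ by all bundles $(v,z,0)$, and each $v'\in\mathcal V_2$ by all bundles $(v',0,z')$, where $z,z'\in\{0,1\}^d$. Keep the scores.

The sum of a pair determines $z$ and $z'$, so each link becomes a complete bipartite graph of links on $(c'',\mathbf 1_{2d})$. Each of these contains a path with $2^{d+1}\ge26\log(n+1)$ vertices. Lemma 2 now gives order at least $n!\ge2^{\Lambda^{1-o(1)}}$, proving Theorem 3(b). ∎

## D. Proof of Proposition 2

The upper bound is an integer version of Day and Lubin's payment-reduction argument. Fix an efficient $x^*$. Pay-as-bid is in the core, so we may choose integer core payments $\rho$ with least revenue $R\le V$. Let $s$ be the utilities. By Appendix A, the integer charges $\phi_k=\max\{0,b_k-s_{i(k)}\}$ support this outcome through the single item $(\phi,R)$ at price 1. They also satisfy $\phi\le b$.

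Suppose price matching fails for bidder $i$. Then every allocation omitting $i$ has $\phi x\le R-1$, and in particular $\rho_i\ge1$. Lowering $\rho_i$ by 1 lowers each of her positive charges by 1. Every allocation then has total charge at most $R-1$, so the new outcome is in the core. This contradicts the choice of $\rho$.

For the lower bound, let $n(J)$ be the number of paths given by Lemma 3. Choose $J=O(\log\log V)$ with $Q_{n(J)}\ge V$. Apply Lemma 2, with $\Psi$ an inclusion of items, to any $n\le n(J)$ of the paths. All bid amounts are multiples of $1/Q_n$, and the efficient value is at most $2^{CJ}$ for an absolute constant $C>0$.

Take the largest $n$ with $2^{CJ}Q_n\le V$. For large $V$ we have $1\le n<n(J)$. Multiplying the bids by $Q_n$ gives integer bids with efficient value at most $V$, and every AWE still has order at least $Q_n/2$. The $(n+1)$st prime is at most $2^{2J}$, so maximality of $n$ gives
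$$Q_n>2^{-(C+2)J}V=V/(\log V)^{O(1)}.\qquad∎$$
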